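\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\rtwo}{\mathbf R^2}
\newcommand{\cd}{\mathcal D}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sharp decay for SQG and Boussinesq: a short proof]
{A short proof of the sharp decay rates for the 2D generalized quasi-geostrophic equation and the Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the decay rates and asymptotic profiles found by Stefanov and Hadadifard for two planar fluid models with fractional dissipation. It rests on Duhamel's formula in $L^1\cap L^\infty$ and on Riesz's rearrangement inequality, and it needs no spectral theory, commutator estimates or weighted energy estimates. The scale invariant endpoint is included, for data of any size and sign.
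\end{abstract}

\maketitle

\section{Introduction}

We study the large time behavior of two models of incompressible flow in the plane. The first is the generalized quasi-geostrophic (SQG) equation
\begin{equation}\label{sqg}
\p_t z+u\cdot\nabla z+|\nabla|^\al z=0,\qquad u=u_z:=\nabla^\perp m(|\nabla|)z .
\end{equation}
Here $1<\al<2$, $\be\ge0$, and $m$ is a fixed real symbol of order $-\be-1$, that is, $|m^{(k)}(\rho)|\le C_k\rho^{-\be-1-k}$ for all $\rho>0$ and $k\geq 0$. The usual SQG equation has $\be=0$, and the fractional Navier--Stokes equation has $\be=1$. The second model is the Boussinesq system in vorticity form,
\begin{equation}\label{bsq}
\begin{cases}
\p_t\om+u\cdot\nabla\om+|\nabla|^\al\om=\p_1\theta,\qquad u=\nabla^\perp\Delta^{-1}\om,\\
\p_t\theta+u\cdot\nabla\theta+|\nabla|^\al\theta=0 .
\end{cases}
\end{equation}
In both cases the profiles are built from the kernel $G_t(x)=t^{-2/\al}G(t^{-1/\al}x)$ of $e^{-t|\nabla|^\al}$, where $\widehat G(\xi)=e^{-|\xi|^\al}$.

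\subsection{Previous results}

Decay estimates for SQG go back to \cite{CW}. For the effect of the mean temperature on a Boussinesq flow, see \cite{BS}. The theorems below are due to Stefanov and Hadadifard \cite{SH}. Following Gallay and Wayne \cite{GW1}, they pass to self-similar variables, find the spectrum of the linear part in a weighted $L^2$ space, and control the solution in that space through commutator estimates. Huang, Li and Zhang \cite{HLZ} recently used the same framework to construct invariant manifolds for small solutions with $\be=1$.

We stay in the original variables, as is classical for convection-diffusion equations \cite{EZ}. As in \cite{GW1,SH}, we use that a radial profile is not moved by its own velocity. See \cite{Y} for the use of this fact in Duhamel's formula when $\al=2$, $\be=0$. For $\al+\be<3$, the asymptotics of \eqref{sqg} then take a few lines.

The endpoint $\al+\be=3$ is different, because the nonlinearity does not weaken with time. It is the fractional analogue of the global stability of the Oseen vortex \cite{GW2}. The Gronwall lemma of \cite[Section 2.5]{SH} requires $\kappa>0$, and it is applied there with $\kappa=(3-\al-\be)/\al$, so the endpoint needs another argument. Ours starts from an idea of Gallagher, Gallay and Lions \cite{GGL}, who identify the Oseen vortex by combining symmetrization with the evolution of the second moment. We make this idea quantitative, and adapt it to infinite second moments and to solutions that change sign. Related quantitative rearrangement inequalities appear in \cite{MP,L}, and the use of the $L^1$ norm to eliminate one sign comes from \cite{GW2}.

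\subsection{The scaled norms}

In place of scaled variables we use a time dependent norm. Write $\|\cdot\|_p$ for the norm of $L^p(\rtwo)$, and put
\[
\ell=\ell(t)=(1+t)^{1/\al},\qquad N_t(h)=\|h\|_1+\ell^2\|h\|_\infty .
\]
Then $N_t(G_{1+t})$ is constant, and
\begin{equation}\label{interp}
\|h\|_p\le \ell^{\frac2p-2}N_t(h),\qquad 1\le p\le\infty .
\end{equation}
Let $L^2(2)$ be the space with norm $\|(1+|x|^2)h\|_2$, and set
\[
X=L^1\cap L^\infty,\qquad Z=L^2(2)\cap L^\infty,\qquad Y=Z\cap H^1 .
\]
By Cauchy--Schwarz, $\int(1+|x|)^a|h|\le C_a\|h\|_Z$ for $a<1$. This is all that the weight contributes to the decay rates.

\subsection{Main results}

Solutions are understood in the integral sense \eqref{mild}, and are bounded in $Z$ on compact time intervals.

\begin{theorem}[Decay for SQG]\label{t1}
Let $1<\al<2$, $0\le\be\le3-\al$, $z_0\in Z$ and $M=\int z_0$. Then \eqref{sqg} has a unique global solution. For all $\eps>0$, $1\le p\le\infty$ and $t\ge0$,
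\begin{equation}\label{main1}
\|z(t)-MG_{1+t}\|_p\le \frac{C\|z_0\|_Z}{(1+t)^{\frac3\al-\frac2{\al p}-\eps}},
\end{equation}
where $C$ depends only on $\al,\be,m,\eps$ and an upper bound for $\|z_0\|_Z$. If $M\ne0$, then $\|z(t)\|_p\sim(1+t)^{-\frac{2(p-1)}{\al p}}$.
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item In \cite{SH} the range is $p\le2$, or $p<\infty$ when $\be>1$.
\item The constant is written $C_{\al,\be,\eps}$ in \cite{SH}. The proof there also makes it depend on the size of $z_0$, which multiplies the integral term in Gronwall's inequality. We read the statement in that sense, and we do not claim a constant that is uniform over arbitrarily large data. For $\al+\be<3$, our constant is polynomial in $\|z_0\|_Z$.
\end{itemize}

\begin{theorem}[Decay for Boussinesq]\label{t2}
Let $1<\al<\frac32$, $\om_0,\theta_0\in Z$, $\ga_1=\int\om_0$ and $\ga_2=\int\theta_0$. Then \eqref{bsq} has a unique global solution. It lies in $Y\times Y$ for $t>0$, and it is bounded there near $t=0$ if $\om_0,\theta_0\in Y$. For all $1\le p\le\infty$ and $t\ge0$,
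\begin{align}
\|\om(t)-\ga_2(1+t)\p_1G_{1+t}-\ga_1G_{1+t}\|_p&\le C(1+t)^{-(\frac6\al-3-\frac2{\al p})},\label{main2}\\
\|\theta(t)-\ga_2G_{1+t}\|_p&\le C(1+t)^{-(\frac5\al-2-\frac2{\al p})},\label{main3}
\end{align}
where $C=C(\al,\|\om_0\|_Z,\|\theta_0\|_Z)$. If $\ga_2\ne0$, then for large $t$,
\[
\|\om(t)\|_p\sim(1+t)^{-(\frac3\al-1-\frac2{\al p})},\qquad \|\theta(t)\|_p\sim(1+t)^{-(\frac2\al-\frac2{\al p})}.
\]
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item The statement in \cite{SH} assumes data in $Y$ and has an arbitrarily small loss in the exponents.
\item We do not assume $u(0)\in L^2$, which would force $\ga_1=0$.
\end{itemize}

Section \ref{s2} collects the kernel estimates, and Section \ref{s3} treats well-posedness. Theorem \ref{t1} is proved in Section \ref{s4} and Theorem \ref{t2} in Section \ref{s5}. The two rearrangement arguments are in the appendices. Section \ref{s42} and Appendix \ref{appB} are needed only for large data at the endpoint $\al+\be=3$.

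\section{Preliminaries}\label{s2}

\subsection{The velocity}

Note that $\be<2$. For \eqref{bsq}, take $\be=1$. Fix $q\in(2,\infty)$ so large that
\[
\nu:=\frac1\al\Big(1+\frac2q\Big)<1,\qquad \frac1q+\frac\be2<1 .
\]
The Mikhlin and Hardy--Littlewood--Sobolev theorems give $\|u_h\|_q\le C\|h\|_p$ for $\frac1p=\frac1q+\frac\be2$. By \eqref{interp},
\begin{equation}\label{uq}
\ell^{-2/q}\|u_h\|_q\le C\ell^{\be-2}N_t(h).
\end{equation}
If $h$ is radial, then $\widehat{u_h}$ is $\xi^\perp$ times a radial function, so
\begin{equation}\label{radial}
x\cdot u_h=0\quad\text{for radial }h.
\end{equation}

For $\be>0$ we have $u_h=K*h$ with $K(x)=k(|x|)x^\perp$. The dyadic frequency pieces of $K$ are bounded by $C2^{j(2-\be)}(1+2^j|x|)^{-3}$, so $|K(x)|\le C|x|^{\be-2}$. Splitting the convolution at a suitable radius gives
\begin{equation}\label{uinf}
\|u_h\|_\infty\le C\|h\|_1^{\be/2}\|h\|_\infty^{1-\be/2}.
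\end{equation}
Moreover, $x\cdot K(x-y)=-k(|x-y|)\,x\cdot y^\perp$ is antisymmetric in $(x,y)$. Hence
\begin{equation}\label{anti}
\int (x\cdot u_h)\,h\,dx=0\quad\text{if }h\in X\text{ and }|x|h\in L^1 .
\end{equation}

\subsection{The function $G$}

Write $G_t(x)=\phi_t(|x|^2)$ and $\phi=\phi_1$. It is classical that $G$ is a smooth probability density and that
\begin{equation}\label{G}
\phi(\si)\sim(1+\si)^{-1-\frac\al2},\qquad -\phi'(\si)\sim(1+\si)^{-2-\frac\al2},\qquad\si\ge0 .
\end{equation}
These are the bounds of \cite{BG} in dimensions two and four, since $-\phi'(|x|^2)/\pi$ is the corresponding kernel on $\mathbf R^4$; see \cite{BJ}. As $\al>1$, it follows that $G,\nabla G\in Z$ and $|x|G\in L^1$. By scaling,
\[
\|\nabla G_t\|_1=Ct^{-1/\al},\qquad\|\nabla G_t\|_{q'}=Ct^{-\nu},\qquad\|\nabla G_t\|_\infty=Ct^{-3/\al}.
\]

\subsection{Semigroup estimates}

For a vector field $F$, put
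\[
\cd[F](t)=\int_0^t\nabla\cdot\big(G_{t-s}*F(s)\big)\,ds,\qquad [F]_s=\|F\|_1+\ell(s)^{2-\frac2q}\|F\|_q .
\]
By H\"older's inequality and \eqref{interp},
\begin{equation}\label{flux}
[vh]_s\le2\ell(s)^{-2/q}\|v\|_q\,N_s(h),\qquad [he_1]_s\le2N_s(h).
\end{equation}

\begin{lemma}\label{decay}
{\rm(a)} If $h\in Z$, $\int h=0$ and $0<a<1$, then $N_t(G_t*h)\le C_a\|h\|_Z\,\ell^{-a}$.

{\rm(b)} If $\si>0$ and $[F(s)]_s\le A\ell(s)^{\si-\al}$ for $0<s<t$, then $N_t(\cd[F](t))\le C_\si A\,\ell(t)^{\si-1}$.
\end{lemma}

\begin{proof}
Part (a) is clear for $t\le1$. For $t\ge1$, write $G_t*h=\int(G_t(\cdot-y)-G_t)h(y)\,dy$ and use
$N_t(G_t(\cdot-y)-G_t)\le C\min(1,|y|/\ell)\le C|y|^a\ell^{-a}$.

For (b), Young's inequality gives
\[
N_t(\nabla G_{t-s}*F)\le \frac{C}{\ell(t)}\Big(\frac{1+t}{t-s}\Big)^{\nu}[F]_s .
\]
Indeed, for the $L^1$ norm use $\|\nabla G_{t-s}\|_1\|F\|_1$. For the $L^\infty$ norm use $\|\nabla G_{t-s}\|_{q'}\|F\|_q$ if $1+s\ge\frac{1+t}2$, and $\|\nabla G_{t-s}\|_\infty\|F\|_1$ otherwise, in which case $t-s\geq\frac{1+t}2$. It remains to note that $\int_{-1}^t(t-s)^{-\nu}(1+s)^{\frac\si\al-1}ds=C_\si(1+t)^{\frac\si\al-\nu}$.
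\end{proof}

For $0<t\le T$ and $E\in\{L^2,X,Z\}$, the operators $G_t*$ and $t^\nu\nabla G_t*$ are uniformly bounded on $E$, and
\begin{equation}\label{local}
\|\nabla G_t*(vh)\|_E\le C_T\,t^{-\nu}\|v\|_q\|h\|_E .
\end{equation}
For $L^2$ and $X$ this is again H\"older's and Young's inequalities. For $Z$, use $|x|^2\le2|y|^2+2|x-y|^2$. When the weight falls on the kernel, estimate the other factor in $L^1$, and note that $\||x|^2G_t\|_2+\||x|^2\nabla G_t\|_2\le C_T$.

We also use the singular Gronwall inequality \cite[Section 7.1]{H}. If $I\geq0$ is bounded on $(0,T)$ and $0\le\delta<1$, then
\begin{equation}\label{gron}
I(t)\le At^{-\delta}+A'\int_0^t\frac{I(s)\,ds}{(t-s)^{\nu}}\ \text{ for all }t<T\quad\Longrightarrow\quad I(t)\le C_{A',\delta,\nu,T}\,At^{-\delta}.
\end{equation}

\section{Local and global well-posedness}\label{s3}

\subsection{The linear equation}

Let $u\in L^\infty(0,T;L^q)$ be divergence free, and let $h_0\in X$. By \eqref{local}, the integral form $h=G_t*h_0-\cd[uh]$ of
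\begin{equation}\label{lin}
\p_th+u\cdot\nabla h+|\nabla|^\al h=0
\end{equation}
has a unique solution bounded in $X$. We call $h$ a \emph{passive scalar}, and we denote the solution operator from time $s$ to time $t$ by $S(t,s)$. It preserves the mass $\int h$. For a set $E$ of finite measure, let $E^*$ be the disc centered at $0$ with the same area.

\begin{proposition}\label{comp}
The operator $S(t,s)$ preserves positivity and is a contraction in each $L^p$ norm. If $h_0\ge0$ has mass $\mu$, then for all $t>0$ and all $E$,
\begin{equation}\label{conc}
\int_Eh(t)\le\mu\int_{E^*}G_t .
\end{equation}
\end{proposition}

The proof is in Appendix \ref{appA}. Taking $E$ small and using $|Sh_0|\le S|h_0|$, we obtain for data of any sign
\begin{equation}\label{apriori}
\|S(t,s)h_0\|_\infty\le G(0)(t-s)^{-2/\al}\|h_0\|_1,\qquad N_t(h(t))\le C\|h_0\|_X .
\end{equation}
The constants do not depend on $u$.

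\subsection{The nonlinear problems}

The integral forms of \eqref{sqg} and \eqref{bsq} are
\begin{equation}\label{mild}
z=G_t*z_0-\cd[uz]\qquad\text{and}\qquad
\begin{cases}\om=G_t*\om_0+\cd[\theta e_1-u\om],\\ \theta=G_t*\theta_0-\cd[u\theta].\end{cases}
\end{equation}

\begin{proposition}\label{wp}
For data in $Z$, each problem has a unique maximal solution. If $\|u\|_q\le A$ on a finite interval $[0,T)$, then the solution is bounded in $Z$ by $C_{A,T}$ times the norm of the data, and it extends beyond $T$. For $t>0$, all its spatial derivatives lie in $X$. For \eqref{bsq} with data in $Y$, it is bounded in $Y$ near $t=0$.
\end{proposition}

\begin{proof}
By \eqref{uq}, $\|u_h\|_q\le C\|h\|_X$. So \eqref{local} makes \eqref{mild} a contraction on a ball of $L^\infty(0,T;Z)$, with $T$ depending on the norm of the data. The bound in terms of $A$, and hence the continuation, follow from \eqref{local} and \eqref{gron}. Applied to the difference of two solutions, the same estimates give uniqueness and Lipschitz dependence on the data.

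Now compare a solution with its translates. The free term of a difference quotient is $O(t^{-1/\al})$ in $X$, so by \eqref{gron} the difference quotient is $O(t^{-1/\al})$ as well. Restarting at a positive time and differentiating the equation gives the higher derivatives by induction. For \eqref{bsq} with data in $H^1$, estimate the difference quotients in $L^2$ instead. The free terms are then bounded, and the terms in which the quotient falls on $u$ are controlled by $\|\nabla u\|_2(\|\om\|_\infty+\|\theta\|_\infty)$, with $\|\nabla u\|_2=\|\om\|_2$.
\end{proof}

A solution of \eqref{sqg} is a passive scalar for its own velocity. Thus $\|u\|_q\le C\|z_0\|_X$, and the solution is global. Global existence for \eqref{bsq} will follow from Lemma \ref{energy}.

\section{Global dynamics of the SQG model}\label{s4}

Fix $0<a<1$ and put $B=\|z_0\|_Z$. We shall prove that
\begin{equation}\label{goal}
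N_t(z(t)-MG_{1+t})\le CB\ell^{-a}.
\end{equation}
By \eqref{interp}, this gives \eqref{main1}. If $M\ne0$, the two-sided bound for $\|z(t)\|_p$ follows for large $t$, and then for all $t$ because $\|z(t)\|_p$ is nonincreasing.

\subsection{The case $\al+\be<3$}\label{s41}

Let $r=z-MG_{1+t}$ and $\kappa=3-\al-\be$. By \eqref{radial}, $u_{G_{1+s}}G_{1+s}$ is divergence free, so
\[
r=G_t*(z_0-MG)-\cd[F],\qquad F(s)=ur+Mu_rG_{1+s}.
\]
From \eqref{uq}, \eqref{flux} and \eqref{apriori}, we get $N_s(r)\le CB$ and
\[
[F]_s\le CB\ell^{\be-2}N_s(r)=CB\,\ell^{(1-a)-\al}\cdot\ell^{a-\kappa}N_s(r).
\]
Fix $t_1<\infty$ and $L\ge1$, and let $I=\sup_{s\le t_1}\ell^aN_s(r)$. The factor $\ell^{a-\kappa}N_s(r)$ is at most $CL^aB$ when $\ell\le L$, and at most $L^{-\kappa}I$ when $\ell\geq L$. Lemma \ref{decay} with $\si=1-a$ gives
\[
I\le CB+CB\,(L^aB+L^{-\kappa}I),
\]
where $C$ does not depend on $B$, $L$ or $t_1$. If $\kappa>0$, choose $L$ with $CBL^{-\kappa}\le\frac12$ and absorb the last term. This proves \eqref{goal}. If $\kappa=0$, the same argument works when $B\le B_0:=1/(2C)$.

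\subsection{The endpoint $\al+\be=3$}\label{s42}

We may now assume $B\ge B_0$, so we no longer track the factor $B$. Constants may depend on $a$ and on an upper bound for $B$. Here $\be>1$, and \eqref{uinf} and \eqref{apriori} give
\[
\|u(t)\|_\infty\le C\ell^{1-\al},\qquad\int_0^t\|u\|_\infty\,ds\le C\ell .
\]
Let $h\ge0$ be a passive scalar of mass $\mu$. Test its integral equation against $\psi=\min(|x|,R)$. Since $G_t*\psi\le\psi+Ct^{1/\al}$ and $|\nabla G_t*\psi|\le1$, we get
\begin{equation}\label{tight}
\int\min(|x|,R)\,h(t)\le\int\min(|x|,R)\,h_0+\mu\Big(Ct^{1/\al}+\int_0^t\|u\|_\infty\,ds\Big).
\end{equation}
In particular, a finite first moment stays locally bounded in time.

The following inequality, proved in Appendix \ref{appB}, replaces the spectral gap. Its right side measures how far the second moment of $f$ exceeds that of $\mu G_t$, although both are infinite.

\begin{lemma}\label{moment}
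Let $u$ be bounded, and let $f\ge0$ be a passive scalar of mass $\mu$ with compactly supported $f_0$. Then $J(t):=\int(t^{1/\al}+|x|)\,|f(t)-\mu G_t|\,dx$ satisfies
\[
J(t)^2\le C_\al\,\mu\Big(\int|x|^2f_0\,dx+2\int_0^t\!\!\int (x\cdot u)f\,dx\,ds\Big).
\]
\end{lemma}

Suppose that $f_0$ is supported in $|x|\le R$, and that $v\in L^1_{loc}([0,\infty);L^\infty)$ is a divergence free field such that
\begin{equation}\label{hyp}
\int x\cdot(u-v)f\,dx=0\quad\text{for all }t>0.
\end{equation}
The flux of $v$ through every circle vanishes, so $\int(x\cdot v)G_s=0$. Hence
\[
\int(x\cdot u)f=\int(x\cdot v)(f-\mu G_s)\le\|v\|_\infty J(s).
\]
Lemma \ref{moment} now gives a quadratic inequality for $\sup_{s\le t}J(s)$, which is finite by \eqref{tight}. Solving it, we find
\begin{equation}\label{stab}
\|f(t)-\mu G_t\|_1\le C_\al\,\mu\,t^{-1/\al}\Big(R+\int_0^t\|v\|_\infty\,ds\Big).
\end{equation}

If $z_0\ge0$ has compact support, \eqref{anti} allows $f=z$ and $v=0$, and the $L^1$ estimate follows at once. To reach general data, we first show that one sign of $z$ dies out. Write $z=z_+-z_-$.

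\begin{lemma}\label{sign}
For each $\eta>0$ there is a time $T\le C_\eta$ with $\min(\|z_+(T)\|_1,\|z_-(T)\|_1)\le\eta$.
\end{lemma}

\begin{proof}
Apply \eqref{tight} to $S(t,0)|z_0|\geq|z|$ with $R=L\ell$ and $L\geq 1$. Since $\min(|x|,R)\le(R|x|)^{1/2}$, we get $\int_{|x|>L\ell}|z|\le CL^{-1/2}$. Fix $L$ so that this is at most $\eta/2$. For a.e.\ $t>0$, the singular integral formula for $|\nabla|^\al$ gives
\begin{align*}
-\frac{d}{dt}\|z\|_1&=c\iint\frac{(\sgn z(x)-\sgn z(y))(z(x)-z(y))}{|x-y|^{2+\al}}\,dx\,dy\\
&\ge\frac c{\|z\|_\infty}\iint\frac{z_+(x)z_-(y)}{|x-y|^{2+\al}}\,dx\,dy .
\end{align*}
As long as both $\|z_\pm\|_1$ exceed $\eta$, the part $|x|,|y|\le L\ell$ of the last expression is at least $c\,\ell^2\eta^2(L\ell)^{-2-\al}=c_\eta/(1+t)$. This function is not integrable, while $\|z\|_1\ge0$. So this can last only for a time $C_\eta$.
\end{proof}

\begin{proof}[Proof of \eqref{goal} at the endpoint]
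Let $\eta>0$ be small, to be fixed below. Constants $C$ will not depend on $\eta$. Take $T$ from Lemma \ref{sign}. Replacing $(z,m)$ by $(-z,-m)$ if needed, we assume $\|z_-(T)\|_1\le\eta$. By Proposition \ref{wp}, $\|z(T)\|_Z\le C_\eta$, so $\int_{|x|>R}|z(T)|\le\eta$ for some $R\le C_\eta$.

Move the origin of time to $T$ and put $\la=t^{1/\al}$. Write $z=f+g$, where $f$ and $g$ are the passive scalars with data
\[
f_0=z_+\mathbf 1_{|x|\le R},\qquad g_0=z-f_0,\qquad\text{so that }\ \|g_0\|_1\le2\eta .
\]
For any passive scalar $h$, with mass $\mu_h$, put $r_h=h-\mu_hG_t$ and $v_h=u_{r_h}$. Define
\[
P_h=\sup\la^a\|r_h\|_1,\qquad Q_h=\sup\la^{a+2}\|r_h\|_\infty,\qquad V_h=\sup\la^{a-1}\int_0^t\|v_h\|_\infty\,ds ,
\]
with suprema over $0<t\le t_1$, for an arbitrary $t_1<\infty$. Both $P_h$ and $Q_h$ are finite.

\smallskip\noindent\emph{Step 1: reduction to $L^1$.}
By \eqref{radial}, the field $u-v_z=Mu_{G_t}$ is tangent to the circles centered at $0$. So $r_h$ solves \eqref{lin} with right side $-\mu_hv_z\cdot\nabla G_t$. Duhamel's formula for $S$ on $[t/2,t]$, together with \eqref{apriori}, gives the first of the bounds
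\begin{equation}\label{PQV}
Q_h\le C(P_h+|\mu_h|V_z),\qquad V_h\le CP_h^{\be/2}Q_h^{1-\be/2}.
\end{equation}
The second follows from \eqref{uinf}, because $\int_0^t\la^{\be-2-a}ds=C\la^{1-a}$. Taking $h=z$ and using Young's inequality, we obtain $Q_z+V_z\le CP_z$.

\smallskip\noindent\emph{Step 2: the small part.}
Split $g_0$ according to its sign and to the regions $|x|\le1$ and $2^{j-1}<|x|\le2^j$, $j\geq 1$. Let $h$ be the passive scalar generated by one piece, supported in $|x|\le 2^j$. Then \eqref{hyp} holds for $|h|$ with $v=v_z$. By \eqref{stab} and the trivial bound $\|r_h\|_1\le2|\mu_h|$,
\[
\|r_h\|_1\le C|\mu_h|\min\big(1,\,2^j\la^{-1}+V_z\la^{-a}\big)\le C|\mu_h|\,\la^{-a}(2^{ja}+V_z).
\]
Summing over the pieces gives $P_g\le C\int(1+|x|)^a|g_0|+C\eta V_z$. Together with \eqref{PQV} and Step 1, this yields
\[
P_g+V_g\le C_\eta+C\eta P_z .
\]

\noindent\emph{Step 3: the large part.}
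We have $u-v_g=u_f+\mu_gu_{G_t}$. By \eqref{anti} and \eqref{radial}, condition \eqref{hyp} holds for $f$ with $v=v_g$. Thus the action of $f$ on itself drops out, and as in Step 2,
\[
P_f\le C\mu_f(R^a+V_g)\le C_\eta+C\eta P_z .
\]

Altogether, $P_z\le P_f+P_g\le C_\eta+C\eta P_z$. Fix $\eta$ with $C\eta\le\frac12$. Then $P_z$ and $Q_z$ are bounded independently of $t_1$. Finally, $N_t(G_{1+T+t}-G_t)\le C_T/t\le C_T\la^{-a}$ for $t\ge1$. This proves \eqref{goal} from the original time $T+1$ on, and \eqref{apriori} covers the earlier times. The proof of Theorem \ref{t1} is complete.
\end{proof}

\section{Global dynamics of the Boussinesq model}\label{s5}

In this section, constants depend on $\al$ and on the $Z$ norms of the data. Since $\theta$ is a passive scalar, $N_t(\theta)\le C$ and $\|\theta\|_2\le C\ell^{-1}$ while the solution exists. We need one further a priori bound. Its proof uses the radial-energy decomposition \cite[Chapter 3]{MB} and Schonbek's Fourier splitting \cite{S}.

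\begin{lemma}\label{energy}
On the maximal interval of existence, $\ell^{-2/q}\|u\|_q\le C\ell^{\al-2}$.
\end{lemma}

\begin{proof}
Let $U$ be the velocity of $\ga_1G_{1+t}$, and let $v=u-U$. The curl of $v$ lies in $Z$ and has mean zero. Its Fourier transform is therefore $O(|\xi|^{1/2})$, so $v\in L^2$, with a bound $C$ near $t=0$. By \eqref{radial}, $U\cdot\nabla U$ is a gradient, and hence
\[
\p_tv+u\cdot\nabla v+v\cdot\nabla U+|\nabla|^\al v+\nabla\pi=\theta e_2
\]
for some pressure $\pi$. Since $\|\nabla U\|_\infty\le C\ell^{-2}$, we get $\frac d{dt}\|v\|_2\le C\ell^{-2}\|v\|_2+C\ell^{-1}$. The function $\ell^{-2}$ is integrable in time, so $\|v\|_2\le C\ell^{\al-1}$.

Next, use the equations for $\om$ and $\theta$ and the inequality $|\xi|^{2-\al}\le\ell^{2\al-2}|\xi|^\al+\ell^{\al-2}$. They give
\begin{align*}
\tfrac d{dt}\|\om\|_2^2+\||\nabla|^{\frac\al2}\om\|_2^2&\le\||\nabla|^{1-\frac\al2}\theta\|_2^2\le\ell^{2\al-2}\||\nabla|^{\frac\al2}\theta\|_2^2+\ell^{\al-2}\|\theta\|_2^2,\\
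\tfrac d{dt}\|\theta\|_2^2+2\||\nabla|^{\frac\al2}\theta\|_2^2&=0 .
\end{align*}
Therefore $\mathcal E=(1+t)^2\big(\|\om\|_2^2+\ell^{2\al-2}\|\theta\|_2^2\big)$ satisfies
\[
\frac{\mathcal E'}{1+t}\le2\|\om\|_2^2-(1+t)\||\nabla|^{\frac\al2}\om\|_2^2+C\ell^{2\al-4}.
\]
By Plancherel's theorem, the first two terms together are at most
\[
C\int_{|\xi|\le2/\ell}|\widehat\om|^2\,d\xi\le C\ell^{-2}(\|v\|_2^2+\ga_1^2)\le C\ell^{2\al-4}.
\]
Integrating in time, with $\al>1$, gives $\|\om\|_2\le C\ell^{\al-2}$. Hence $\|\nabla v\|_2\le C\ell^{\al-2}$, and
\[
\|v\|_q\le C\|v\|_2^{2/q}\|\nabla v\|_2^{1-2/q}\le C\ell^{\al-2+\frac2q}.
\]
The bound $\|U\|_q\le C\ell^{-1+\frac2q}$ from \eqref{uq} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Global existence and the assertions about $Y$ follow from Lemma \ref{energy} and Proposition \ref{wp}. The profiles
\[
\Theta=\ga_2G_{1+t},\qquad W=\ga_1G_{1+t}+\ga_2(1+t)\p_1G_{1+t}
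\]
solve \eqref{bsq} without the transport terms, and they have the same masses as $\theta$ and $\om$. Thus
\begin{align*}
\theta-\Theta&=G_t*(\theta_0-\Theta(0))-\cd[u\theta],\\
\om-W&=G_t*(\om_0-W(0))+\cd[(\theta-\Theta)e_1-u\om].
\end{align*}
By Lemma \ref{decay}(a) with $a=3-2\al$, both free terms are $O(\ell^{2\al-3})$ in the norm $N_t$. By \eqref{flux} and Lemma \ref{energy}, $[u\theta]_s\le C\ell^{\al-2}$. So Lemma \ref{decay}(b) with $\si=2\al-2$ gives
\[
N_t(\theta-\Theta)\le C\ell^{2\al-3},
\]
which implies \eqref{main3}.

For the vorticity, let $I=\sup_{s\le t_1}\ell^{4-3\al}N_s(\om-W)$. Since $N_s(W)\le C\ell^{\al-1}$,
\[
[(\theta-\Theta)e_1-u\om]_s\le C\ell^{2\al-3}+C\ell^{\al-2}N_s(\om-W)\le\ell^{2\al-3}\big(C_L+CL^{2\al-3}I\big)
\]
for any $L\ge1$. Here we used Proposition \ref{wp} when $\ell\le L$, and the definition of $I$ when $\ell\ge L$. Lemma \ref{decay}(b) with $\si=3\al-3$, together with $2\al-3\le3\al-4$, gives
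\[
I\le C_L+CL^{2\al-3}I .
\]
As $\al<\frac32$, a large $L$ absorbs the last term. Hence $N_t(\om-W)\le C\ell^{3\al-4}$, which implies \eqref{main2}.

If $\ga_2\ne0$, then $\|\ga_2(1+t)\p_1G_{1+t}\|_p$ is a nonzero multiple of $\ell^{\al-3+2/p}$. This dominates both $\|G_{1+t}\|_p$ and the error in \eqref{main2}. Likewise, $\|\Theta\|_p$ dominates the error in \eqref{main3}. The two-sided bounds follow.
\end{proof}

\appendix

\section{Comparison with $G_t$: Proposition \ref{comp}}\label{appA}

We use the splitting argument that \cite{GGL} gives for $\al=2$; see also \cite{HRR}. Let $w^*$ denote the symmetric decreasing rearrangement of $w\geq 0$. Riesz's inequality \cite[Theorem 3.7]{LL} states that $\int w_1\,(w_2*w_3)\le\int w_1^*\,(w_2^**w_3^*)$ for nonnegative functions vanishing at infinity.

Suppose first that $u$ is smooth with bounded derivatives of all orders, and that $h_0\in C_0^\infty$. Then $h$ is a smooth function of time with values in every $H^k$. Let $\tau=t/n$, and let $\Phi_k$ be the time $\tau$ flow of the autonomous field $-u(k\tau)$. Define
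\[
h^0=h_0,\qquad h^{k+1}=G_\tau*(h^k\circ\Phi_k).
\]
Since $\Phi_k$ preserves area, each step preserves positivity and mass, and is a contraction in every $L^p$. By Taylor's formula, $h((k+1)\tau)=G_\tau*(h(k\tau)\circ\Phi_k)+O(\tau^2)$ in $L^2$. Summing the errors shows that $h^n\to h(t)$ in $L^2$.

Let $h_0\ge0$. We claim that $\int_Eh^k\le\mu\int_{E^*}G_{k\tau}$ for all $E$ and all $k\ge1$. The function $\psi=G_\tau*\mathbf 1_{E^*}$ is radial and nonincreasing. Since $(h^k\circ\Phi_k)^*=(h^k)^*$, Riesz's inequality gives
\[
\int_Eh^{k+1}\le\int\psi\,(h^k)^* .
\]
For $k=0$, the right side is at most $\mu\psi(0)=\mu\int_{E^*}G_\tau$. For $k\ge1$, write $\psi$ as a positive superposition of indicators of centered discs. The induction hypothesis then bounds the right side by $\mu\int\psi\,G_{k\tau}=\mu\int_{E^*}G_{(k+1)\tau}$. This proves the claim, and hence the proposition for smooth $u$ and $h_0$.

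In general, mollify $u$ in space and time, and truncate and mollify $h_0$. The mollified fields are bounded in $L^\infty_tL^q$ and converge in $L^r_tL^q$ for every $r<\infty$. By \eqref{local} with $E=L^2$ and by \eqref{gron}, the solutions converge in $L^2$. All the assertions pass to the limit. \qed

\section{The second moment inequality: Lemma \ref{moment}}\label{appB}

Assume $\mu>0$ and fix $t>0$. Write $\la=t^{1/\al}$, $f=f(t)$ and $\Gamma(x)=\mu G_t(x)=\ga(|x|^2)$. Put
\[
d(\si)=\int_{|x|^2<\si}(\Gamma-f)\,dx,\qquad D=\int_0^\infty d(\si)\,d\si .
\]
By \eqref{conc}, $d\ge0$ and $f\le\ga(0)$. We bound $D$ from above and from below.

\smallskip\noindent\emph{Upper bound.}
For $\tau>0$, test the integral equation for $f$ against $G_\tau$. Since $\int G_\tau\Gamma=\mu G_{\tau+t}(0)$, we get
\begin{align*}
-\int_0^\infty\phi_\tau'(\si)\,d(\si)\,d\si&=\int G_\tau(\Gamma-f)\,dx\\
&=\int\big(\phi_{\tau+t}(0)-\phi_{\tau+t}(|x|^2)\big)f_0\,dx-2\int_0^t\!\!\int\phi_{\tau+t-s}'(|x|^2)\,(x\cdot u)f\,dx\,ds .
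\end{align*}
Divide by $-\phi_\tau'(0)$ and let $\tau\to\infty$. As $\phi_\tau'(\si)=\tau^{-4/\al}\phi'(\tau^{-2/\al}\si)$, the ratios $\phi'_{\tau+s}(\si)/\phi_\tau'(0)$, $0\le s\le t$, are positive and bounded, and they tend to $1$. Apply Fatou's lemma on the left. On the right apply dominated convergence, which \eqref{tight} justifies. The result is
\begin{equation}\label{upper}
D\le\int|x|^2f_0\,dx+2\int_0^t\!\!\int(x\cdot u)f\,dx\,ds .
\end{equation}

\noindent\emph{Lower bound.}
By \eqref{conc} with $E=\{f>\ga(\si)\}$,
\[
\int(f-\ga(\si))_+\le\int_{E^*}(\Gamma-\ga(\si))\le\int_{|x|^2<\si}(\Gamma-\ga(\si)).
\]
Subtracting $\int_{|x|^2<\si}(f-\ga(\si))$ from both sides gives
\[
\int_{|x|^2>\si}(f-\ga(\si))_++\int_{|x|^2<\si}(\ga(\si)-f)_+\le d(\si).
\]
Integrating in $\si$, we find $\int H\,dx\le D$, where
\[
H(x)=\int_0^{|x|^2}(f(x)-\ga(\si))_+\,d\si+\int_{|x|^2}^\infty(\ga(\si)-f(x))_+\,d\si .
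\]

Fix $x$, and put $r=f(x)-\Gamma(x)$ and
\[
w=c\,(\la^2+|x|^2)\frac{|r|}{f(x)+\Gamma(x)} .
\]
By \eqref{G}, $|(\log\ga)'(\si)|\le C/(\la^2+\si)$. So if $c=c(\al)\le\frac12$ is small enough, then
\[
|\ga(\si)-\Gamma(x)|\le|r|/2\qquad\text{whenever }\si\ge0\text{ and }\big|\si-|x|^2\big|\le w .
\]
If $r<0$, the second integrand in $H$ is at least $|r|/2$ on $(|x|^2,|x|^2+w)$. If $r>0$, then $w<|x|^2$, since otherwise $\ga(0)\le\Gamma(x)+r/2<f(x)$. In that case the first integrand is at least $r/2$ on $(|x|^2-w,|x|^2)$. Either way, $H(x)\ge w|r|/2$. By Cauchy--Schwarz,
\[
J(t)^2\le\int(f+\Gamma)\,dx\ \int\frac{(\la+|x|)^2(f-\Gamma)^2}{f+\Gamma}\,dx\le C\mu\int H\,dx\le C\mu D .
\]
Together with \eqref{upper}, this proves the lemma. \qed

\end{document}
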